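\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of H\"older continuity]{A short proof of H\"older
continuity for the complex Monge-Amp\`ere equation on compact K\"ahler
manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32W20; secondary 32U05}
\keywords{plurisubharmonic function, complex Monge-Amp\`ere equation,
H\"older continuity}

\begin{document}

\begin{abstract}
We give a short proof of Ko\l odziej's theorem that a Monge-Amp\`ere
potential with density in $L^p$, $p>1$, on a compact K\"ahler manifold is
H\"older continuous. It uses only the $L^\infty$ estimates and a comparison
of local potentials with their translates.
\end{abstract}

\maketitle

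Throughout, $(M,\omega)$ is a compact connected K\"ahler manifold of
dimension $n$. A function $u$ on $M$ is $\omega$-psh if $u+\rho$ is
plurisubharmonic (psh) whenever $\rho$ is a local potential of $\omega$,
that is, $dd^c\rho=\omega$. We consider $\omega$-psh solutions of
\begin{equation}\label{MA}
(\omega+dd^cu)^n=f\omega^n,\qquad f\ge0,\quad
\int_Mf\omega^n=\int_M\omega^n .
\end{equation}
Yau \cite{Y} found a smooth solution when $f$ is smooth and positive. For
$f\in L^p(M)$, $p>1$, Ko\l odziej obtained a continuous solution in
\cite{K1}. In \cite{K3} he proved that it is H\"older continuous, with an
exponent depending on $p$, $M$ and $\|f\|_p$. This note gives a simpler
proof of that result (Theorem~\ref{main}). We write $q$ for the exponent
conjugate to $p$.

The original proof and its successors construct a global approximation of
$u$. In \cite{K3} local regularizations are glued together, the gluing
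error is controlled by the three circles theorem, and the stability theorem
of \cite{K2} is applied. In \cite{DDGHKZ} Demailly's regularization and
Kiselman's minimum principle give every exponent below $2/(nq+1)$; see also
\cite{GPTW} and \cite{LPT}. Hu and Zhou \cite{HZ} reach the optimal range,
all exponents below $2/(nq)$ for $n\ge2$, by combining the twisted
K\"ahler-Ricci flow with a stability theorem, a second order estimate and
interpolation. They report that McCleerey has announced the same estimate
by a two-point maximum principle; I have not seen that argument. These
better exponents are not recovered here.

Our proof needs no global approximation, no stability theorem on $M$ and no
curvature computation. We normalize $u\ge1$ and study the largest
\emph{relative} increment $m(t)$ of $u$ over distances at most $t$. In a
coordinate ball, the relative increments of $u+\rho$ under a translation
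obey a maximum principle, up to a small error. We take $\rho$ positive on
the boundary of the ball and negative at the point of interest. Passing
from $u$ to $u+\rho$ and back then gains a fixed factor $\theta<1$, so that
$m(t)\le\theta\,m(Lt)+Ct^\gamma$. H\"older continuity follows by induction
on the scale.

Several ingredients are borrowed. Comparison with translates goes back to
Walsh \cite{W} and Bedford and Taylor \cite{BT1}. The closest earlier
argument is the proof of continuity in \cite{K1}, which also uses a multiple
of $u+\rho$, with $\rho$ larger on the boundary of a ball than at its
centre. Such a localization appears in B\l ocki's uniform estimate \cite{B}
as well. Lemma~\ref{local} is a variant of the local stability estimate of
\cite{GKZ}, where the $L^2$ bound for the gradient is also used. We prove
it by a standard auxiliary Dirichlet problem (compare \cite[Section 5]{CL}).
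The contribution of this note is the inequality for $m(t)$.

\section{Preliminaries}

Let $B(R)\subset\mathbb C^n$ be the open ball of radius $R$ about the
origin, let $B=B(1)$, and let $V$ be the Lebesgue measure. We use two basic
facts from \cite{BT1}, \cite{BT2} about psh functions $v,w$ in a bounded
open set $E\subset\mathbb C^n$ which are continuous on $\overline E$. The
first is that $(dd^c(v+w))^n\ge(dd^cw)^n$. The second is the comparison
principle: if $(dd^cv)^n\ge(dd^cw)^n$ in $E$ and $v\le w$ on $\partial E$,
then $v\le w$ in $E$.

The only other results we assume are Ko\l odziej's $L^\infty$ estimates
\cite{K1}. They say nothing about the modulus of continuity.

\begin{theorem}\label{infty}
\textup{(a)} If $f\in L^p(M)$, $p>1$, then \eqref{MA} has a continuous
$\omega$-psh solution. Its oscillation is bounded in terms of $(M,\omega)$,
$p$ and $\|f\|_p$.

\textup{(b)} If $0\le g\in L^r(B)$, $r>1$, then there is
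$w\in C(\overline B)$, psh in $B$ and zero on $\partial B$, such that
\[
(dd^cw)^n=g\,dV,\qquad -C(n,r)\|g\|_{L^r(B)}^{1/n}\le w\le0 .
\]
\end{theorem}

The continuous solution in (a) is unique up to an additive constant
\cite{K2}, and we call it the solution of \eqref{MA}.

Here is the maximum principle for relative increments. From now on
$\gamma=1/(2nq)$.

\begin{lemma}\label{local}
Let $\varphi$ be a continuous psh function in $B(3)$ with
$0\le\varphi\le K$. Assume that $(dd^c\varphi)^n=g\,dV$ in $B$, with
$\|g\|_{L^p(B)}\le K$. Let $h\in\mathbb C^n$, $|h|\le1$, and let
$0\le\lambda\le K$, $b\ge0$. If
\[
\varphi(z+h)-\varphi(z)\le\lambda\varphi(z)+b\qquad\text{on }\partial B,
\]
then, with $C_0$ depending only on $n$, $p$ and $K$,
\[
\varphi(z+h)-\varphi(z)\le\lambda\varphi(z)+b+C_0|h|^\gamma
\qquad\text{in }B .
\]
\end{lemma}

\begin{proof}
We may assume $h\ne0$. Constants $C$ depend only on $n,p,K$. First,
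\begin{equation}\label{L2}
\int_B|\varphi(z+h)-\varphi(z)|^2\,dV\le C|h|^2 .
\end{equation}
By mollification it is enough to check this for smooth $\varphi$. The left
side is then at most $|h|^2\int_{B(2)}|\nabla\varphi|^2dV$. Since
$\varphi\ge0$ is subharmonic, $2|\nabla\varphi|^2\le\Delta(\varphi^2)$.
So a fixed cut-off function $0\le\chi\in C_0^\infty(B(3))$, equal to $1$ on
$B(2)$, gives
$2\int_{B(2)}|\nabla\varphi|^2dV\le\int\varphi^2\Delta\chi\,dV\le C$.

Now put $\psi=(1+\lambda)\varphi+b+|h|^{1/2}$ and
\[
E=\{z\in B:\ \varphi(z+h)>\psi(z)\}.
\]
This set is open, and by the hypothesis on $\partial B$ it is relatively
compact in $B$. On $E$ we have $\varphi(z+h)-\varphi(z)>|h|^{1/2}$, so
\eqref{L2} gives $V(E)\le C|h|$. Define $r>1$ by
$\frac1r=\frac1p+\frac1{2q}$. By H\"older's inequality,
\[
\|\mathbf 1_Eg\|_{L^r(B)}\le K\,V(E)^{1/(2q)}\le C|h|^{n\gamma}.
\]
Theorem~\ref{infty}(b) therefore provides a psh function $w$ with
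\[
(dd^cw)^n=\mathbf 1_Eg\,dV,\qquad -C|h|^\gamma\le w\le0 .
\]
The psh function $v(z)=\varphi(z+h)+(1+\lambda)w(z)$ satisfies $v\le\psi$
on $\partial E$, and
\[
(dd^cv)^n\ge(1+\lambda)^ng\,dV=(dd^c\psi)^n\qquad\text{in }E .
\]
By the comparison principle $v\le\psi$ in $E$. Hence
$\varphi(z+h)\le\psi(z)+C|h|^\gamma$ in $E$, and the same holds in
$B\setminus E$ by the definition of $E$. As $|h|^{1/2}\le|h|^\gamma$, the
lemma follows.
\end{proof}

\section{Main theorem}

\begin{theorem}\label{main}
Let $p>1$, and let $u$ be the solution of \eqref{MA} with $f\in L^p(M)$.
There are $\alpha>0$ and $C>0$, depending only on $p$, $(M,\omega)$ and
$\|f\|_p$, such that
\[
|u(x)-u(y)|\le C\dist(x,y)^\alpha,\qquad x,y\in M .
\]
\end{theorem}

\begin{proof}
All constants below depend only on $p$, $(M,\omega)$ and $\|f\|_p$. By
Theorem~\ref{infty}(a) we can add a constant to $u$ so that $1\le u\le A$.

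Take coordinates centred at a point of $M$ and a smooth local potential
$\rho$ of $\omega$. After we subtract the pluriharmonic part of its Taylor
polynomial of order two, $\rho$ is a positive definite Hermitian form plus
$O(|z|^3)$. Dilating the coordinates, we may assume that the chart contains
$\overline{B(3)}$ and that $0<\rho\le1$ on
$\overline{B(3)}\setminus\{0\}$. Subtracting $\frac12\min_{\partial B}\rho$
now makes $\rho$ negative at the centre and leaves it positive on
$\partial B$.

By compactness we obtain finitely many such charts, with concentric balls
$B_j\subset B_j''$ of radii $1$ and $3$ and potentials $\rho_j$, and a
constant $c>0$, such that
\[
|\rho_j|\le1\ \text{ in }B_j'',\qquad \rho_j\ge c\ \text{ on }\partial B_j,
\]
and the open sets $B_j'=\{z\in B_j:\rho_j(z)<0\}$ cover $M$.

The functions $\varphi_j=u+\rho_j$ are psh in $B_j''$ and satisfy
$0\le\varphi_j\le A+1$ and $(dd^c\varphi_j)^n=f\omega^n$. Thus
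Lemma~\ref{local} applies to all of them with one constant $K\ge A+1$. Set
$\theta=A/(A+c)<1$. Since $u/(u+c)\le\theta$, we have
\begin{equation}\label{gain}
u\le\theta\varphi_j\ \text{ on }\partial B_j,\qquad
\varphi_j\le u\ \text{ in }B_j' .
\end{equation}

On $\overline{B_j''}$ the Euclidean and geodesic distances are comparable
and $\rho_j$ is Lipschitz. So there are $L>1$ and $0<t_0\le1/L$ with the
following property. If $x\in B_j$ and $\dist(x,y)\le t\le t_0$, then
$y\in B_j''$, and the vector $h=y-x$, taken in the coordinates of $B_j''$,
satisfies
\begin{equation}\label{chart}
|h|\le Lt,\qquad \dist(z,z+h)\le Lt,\qquad
|\rho_j(z+h)-\rho_j(z)|\le Lt
\end{equation}
for all $z\in\overline{B_j}$.

For $t>0$ define
\[
m(t)=\max\Big\{\frac{u(y)-u(x)}{u(x)}:\ x,y\in M,\ \dist(x,y)\le t\Big\},
\]
and note that $0\le m(t)\le A$.

\begin{claim}
There is a constant $C_1$ such that
$m(t)\le\theta\,m(Lt)+C_1t^\gamma$ for $0<t\le t_0$.
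\end{claim}

To see this, take $x,y$ with $\dist(x,y)\le t$. Choose $j$ with
$x\in B_j'$, and put $h=y-x$ and $\lambda=\theta\,m(Lt)$. For
$z\in\partial B_j$, \eqref{chart} and the first inequality in \eqref{gain}
give
\[
\varphi_j(z+h)-\varphi_j(z)\le m(Lt)\,u(z)+Lt\le\lambda\varphi_j(z)+Lt .
\]
We apply Lemma~\ref{local} with $b=Lt$ and evaluate at $z=x$. With
\eqref{chart} and the second inequality in \eqref{gain}, this yields
\begin{align*}
u(y)-u(x)&\le\varphi_j(x+h)-\varphi_j(x)+Lt\\
&\le\lambda\varphi_j(x)+2Lt+C_0(Lt)^\gamma
\ \le\ \lambda u(x)+C_1t^\gamma .
\end{align*}
Dividing by $u(x)\ge1$ proves the claim.

Finally, choose $0<\alpha\le\gamma$ so small that $\theta L^\alpha<1$, and
put
\[
H=\max\Big\{At_0^{-\alpha},\ \frac{C_1}{1-\theta L^\alpha}\Big\}.
\]
The inequality $m(t)\le Ht^\alpha$ holds for $t\ge t_0$, because $m\le A$.
If $t\le t_0$ and the inequality holds at $Lt$, then by the claim
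\[
m(t)\le(\theta L^\alpha H+C_1)\,t^\alpha\le Ht^\alpha .
\]
By induction it holds for $t\ge L^{-k}t_0$ for every $k$, hence for all
$t>0$. Since $u\le A$, we conclude that
$|u(x)-u(y)|\le AH\dist(x,y)^\alpha$ for all $x,y\in M$.
\end{proof}

\begin{thebibliography}{DDGHKZ}

\bibitem[BT1]{BT1} E. Bedford and B. A. Taylor, \emph{The Dirichlet problem
for a complex Monge-Amp\`ere equation}, Invent. Math. \textbf{37} (1976),
1--44.

\bibitem[BT2]{BT2} E. Bedford and B. A. Taylor, \emph{A new capacity for
plurisubharmonic functions}, Acta Math. \textbf{149} (1982), 1--40.

\bibitem[B]{B} Z. B\l ocki, \emph{On uniform estimate in Calabi-Yau
theorem}, Sci. China Ser. A \textbf{48} (2005), suppl., 244--247.

\bibitem[CL]{CL} J. Chu and Y. Liu, \emph{Alternative proof of the gradient
estimate for complex Hessian equations}, arXiv:2609.33091.

\bibitem[DDGHKZ]{DDGHKZ} J.-P. Demailly, S. Dinew, V. Guedj, Pham Hoang
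Hiep, S. Ko\l odziej and A. Zeriahi, \emph{H\"older continuous solutions to
Monge-Amp\`ere equations}, J. Eur. Math. Soc. \textbf{16} (2014), 619--647.

\bibitem[GKZ]{GKZ} V. Guedj, S. Ko\l odziej and A. Zeriahi, \emph{H\"older
continuous solutions to Monge-Amp\`ere equations}, Bull. Lond. Math. Soc.
\textbf{40} (2008), 1070--1080.

\bibitem[GPTW]{GPTW} B. Guo, D. H. Phong, F. Tong and C. Wang, \emph{On the
modulus of continuity of solutions to complex Monge-Amp\`ere equations},
arXiv:2112.02354.

\bibitem[HZ]{HZ} Y. Hu and B. Zhou, \emph{H\"older estimates for complex
Monge-Amp\`ere equations with $L^p$ densities on K\"ahler manifolds},
arXiv:2612.17031.

\bibitem[K1]{K1} S. Ko\l odziej, \emph{The complex Monge-Amp\`ere
equation}, Acta Math. \textbf{180} (1998), 69--117.

\bibitem[K2]{K2} S. Ko\l odziej, \emph{The Monge-Amp\`ere equation on
compact K\"ahler manifolds}, Indiana Univ. Math. J. \textbf{52} (2003),
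667--686.

\bibitem[K3]{K3} S. Ko\l odziej, \emph{H\"older continuity of solutions to
the complex Monge-Amp\`ere equation with the right-hand side in $L^p$: the
case of compact K\"ahler manifolds}, Math. Ann. \textbf{342} (2008),
379--386; arXiv:math/0611051.

\bibitem[LPT]{LPT} C. H. Lu, T.-T. Phung and T.-D. T\^o, \emph{Stability
and H\"older regularity of solutions to complex Monge-Amp\`ere equations on
compact Hermitian manifolds}, arXiv:2003.08417.

\bibitem[W]{W} J. B. Walsh, \emph{Continuity of envelopes of
plurisubharmonic functions}, J. Math. Mech. \textbf{18} (1968), 143--148.

\bibitem[Y]{Y} S.-T. Yau, \emph{On the Ricci curvature of a compact
K\"ahler manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure
Appl. Math. \textbf{31} (1978), 339--411.

\end{thebibliography}

\end{document}
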